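# Strongly stable matchings by a single exchange: a short proof of the Cseh–Juhos theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cseh and Juhos proved that the existence of a strongly stable matching can be decided in $O(mn^2+m^2)$ time when the men have lists with ties and the women have arbitrary asymmetric preferences. We give a short, self-contained proof. The algorithm has one rule: compute a maximum matching of the currently accepted proposals, and move one unmatched man to his next tie. Correctness follows from one exchange of edges and one count, without Hall's theorem or critical sets. The same exchange also yields the faster bounds $O(mn^{3/2})$ and $mn^{1+o(1)}$.

## 1. The theorem and earlier work

Let $G=(U\cup W,E)$ be a bipartite graph of men $U$ and women $W$, with $n$ vertices and $m$ edges. We discard isolated vertices, so $n\le 2m$. The partner of $x$ in a matching $M$ is $M(x)$, and $M(x)=\emptyset$ if $x$ is single.

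- Each man $u$ has a **list with ties**. His neighbours are divided into nonempty ties numbered $1,\dots,k_u$, best first. We write $r_u(w)$ for the number of the tie containing $w$, and set $r_u(\emptyset)=k_u+1$.
- Each woman $w$ has an **asymmetric relation** on her neighbours. We write $u\succ_w v$ if she strictly prefers $u$ to $v$. Asymmetry means that $u\succ_w v$ and $v\succ_w u$ never both hold. The relation may be intransitive or cyclic. She strictly prefers every neighbour to $\emptyset$.

An edge outside $M$ **blocks** $M$ if one endpoint strictly prefers it to his or her assignment in $M$, and the other endpoint does not strictly prefer his or her assignment to it. A matching with no blocking edge is **strongly stable**. We just say *stable*.

**Previously known results.** For ties on both sides, Irving [8] gave a polynomial algorithm. Manlove [12] extended it to incomplete lists, and Kavitha, Mehlhorn, Michail and Paluch [11] reached time $O(nm)$. For partial orders on both sides the problem is NP-complete [9]. Farczadi, Georgiou and Könemann [4] solved the case of strict lists against asymmetric relations.

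The main theorem of Cseh and Juhos [3] covers both tractable cases. It says that, in the setting above, the existence of a stable matching can be decided in $O(mn^2+m^2)$ time. I know of no simpler proof or better worst-case bound in this generality. Their proof follows Irving in using the *critical set*, the smallest set of men with maximum Hall deficiency. So does Kamiyama's more recent treatment of two-sided ties [10].

**What is new.** The main contribution is a simpler proof of their theorem, in the following form.

> **Theorem 1.** If the men have lists with ties and the women have asymmetric relations, then in $O(m^2)$ time one can find a strongly stable matching or decide that none exists.

Section 2 contains the whole proof. It uses one outside fact, the textbook augmenting-path search: given a matching in a bipartite graph, one linear-time search either enlarges it by one edge or certifies that it is maximum.

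Section 3 compares the proofs. Section 4 derives the new running times. An appendix shortens the proof of the super-stability algorithm of [3]. The weak-stability and NP-completeness results of [3] are independent of these and are not treated here.

## 2. Proof of Theorem 1

### Stability restated

A **position** is an integer vector $t$ with $1\le t(u)\le k_u+1$ for each man $u$. Think of $u$ as proposing to his tie number $t(u)$. He is **active** if $t(u)\le k_u$. Positions are compared coordinatewise. A matching $M$ has the position $t_M(u)=r_u(M(u))$.

Let $x$ be a neighbour of a woman $w$, or let $x=\emptyset$. Say that $w$ **accepts $x$ at $t$** if every neighbour $v$ of $w$ satisfies

$$
r_v(w)\le t(v)\ \Longrightarrow\ v\not\succ_w x, \tag{A}
$$

$$
r_v(w)< t(v)\ \Longrightarrow\ x\succ_w v. \tag{B}
$$

In words, $x$ loses to no man who has reached her on his list, and beats every man who has passed her.

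Take $t=t_M$ and $x=M(w)$. If $vw\in M$, both implications hold. If $vw\notin M$, their failures are exactly the two ways in which $vw$ can block. This gives (F1) below. Lowering $t$ only removes requirements, which gives (F2).

- **(F1)** $M$ is stable if and only if every woman $w$ accepts $M(w)$ at $t_M$.
- **(F2)** If $w$ accepts $x$ at $s$ and $t\le s$, then $w$ accepts $x$ at $t$.

### The algorithm

Let $G_t$ be the graph of accepted proposals:

$$
G_t=\{\,uw\in E:\ r_u(w)=t(u)\text{ and }w\text{ accepts }u\text{ at }t\,\}.
$$

Only active men have edges in $G_t$.

> Start with $t=(1,\dots,1)$.
>
> 1. Compute a maximum matching $M$ of $G_t$.
> 2. If some active man $u$ is single in $M$, increase $t(u)$ by one and return to step 1.
> 3. Otherwise, output $M$ if it is stable, and output "none" if it is not.

### The exchange

**Lemma.** *Let $S$ be a stable matching and let $t\le t_S$. Let $T$ be the set of active men with $t(u)=t_S(u)$. Take any matching $M$ of $G_t$, give the men in $T$ their partners in $S$, and let all other men keep their assignments in $M$. The result is a matching of $G_t$ that covers $T$.*

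*Proof.* Let $u\in T$. Since $t_S(u)=t(u)\le k_u$, he has a partner $w=S(u)$, and $r_u(w)=t(u)$. By (F1), $w$ accepts $u$ at $t_S$. By (F2), she also accepts him at $t$. Hence $uw\in G_t$.

Since $S$ and $M$ are matchings, the only possible conflict is that such a woman $w$ also has an edge $vw\in M$ with $v\notin T$. Then $v$ is active, so $r_v(w)=t(v)<t_S(v)$. As $w$ accepts $u$ at $t_S$, condition (B) gives $u\succ_w v$. But $w$ accepts $v$ at $t$ and $r_u(w)=t(u)$, so condition (A) gives $u\not\succ_w v$. This is a contradiction. ∎

The exchange uncovers no man. Therefore **every maximum matching of $G_t$ covers $T$**, since otherwise the exchange would enlarge it.

### Correctness

Each increase moves a man past a nonempty tie, so there are at most $m$ increases. The algorithm outputs only stable matchings. It remains to show that if a stable matching $S$ exists, then the final $M$ is stable.

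The inequality $t\le t_S$ holds at the start. The man chosen in step 2 is active and is missed by a maximum matching, so he is not in $T$. Thus $t(u)<t_S(u)$, and the increase preserves $t\le t_S$.

At the end, $M$ covers exactly the active men, so $t_M=t$. Every man matched in $S$ is active, because $t\le t_S$. Hence $|M|\ge|S|$.

A woman $w$ who is single in $S$ accepts $\emptyset$ at $t$, by (F1) and (F2). By (A), none of her neighbours $v$ has $r_v(w)\le t(v)$, so she is also single in $M$. Since $|M|\ge|S|$, no other woman is single in $M$.

Thus every woman single in $M$ accepts $\emptyset$ at $t$. Every other woman accepts her partner at $t$, because $M\subseteq G_t$. By (F1), $M$ is stable.

### Running time

Store each woman's relation as a table. For each edge $uw$, keep a flag saying whether $w$ accepts $u$ at $t$. Reading the input and initialising these data takes $O(\sum_x\deg(x)^2)=O(m^2)$ time.

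When $t(v)$ increases, recheck (A) and (B) for this one man $v$ at each edge of each of his neighbours. This updates the flags and $G_t$ in $O(m)$ time per round. The final stability test also takes $O(m)$ time.

Keep $M$ between rounds. In step 1, drop its edges that have left $G_t$ and augment until it is maximum. An edge $uw$ leaves $G_t$ because $u$ has passed $w$ or because $w$ no longer accepts $u$. Both changes are permanent, the second by (F2). So at most $m$ edges are ever dropped, and there are at most $m+n$ augmentations. There is also one unsuccessful search in each of the at most $m+1$ rounds. Each search takes $O(m)$ time, so the total is $O(m^2)$. This proves Theorem 1. ∎

## 3. Comparison and credit

The table refers to the arXiv version of [3].

| | Cseh and Juhos [3] | Section 2 |
|---|---|---|
| Preprocessing | A dummy woman for each man | Instance unchanged |
| State in the correctness proof | Proposal ties; inactive, active and rejected edges; proposal history | The vector $t$ |
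| Control flow | Two alternating phases and a rejection subroutine | One loop |
| Steps that must be proved safe | Four rejection rules | One increment rule |
| Matching theory | Deficiency formula, existence and minimality of the critical set, its description by alternating paths, augmenting-path search | Augmenting-path search, used only for the running time |
| Correctness proof | Five claims and a corollary | One exchange and one count |

Two changes produce the saving. First, (A) and (B) are the definition of stability itself, so no rejection mechanism has to be designed and verified. Second, the earlier proofs [3, 10] compare a stable matching with a critical set and contradict its minimality by a deficiency calculation. We insert part of the stable matching directly into a maximum matching.

The men missed by some maximum matching are known to form the critical set, so the algorithm remains a relative of Irving's. However, neither the algorithm nor its proof needs that set or any of its properties. Some matching computation is unavoidable: if everybody is indifferent among all neighbours, the stable matchings are exactly the perfect matchings.

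Several ingredients are borrowed. The invariant that no man passes a stable partner goes back to Gale and Shapley [5]. Garg [6] describes proposal algorithms, including one for strong stability with two-sided ties, as raising a vector of positions. The local contradiction in the Lemma and the final count have counterparts in Claims 2 and 5 of [3]. Reusing the matching between rounds is due to Irving [8].

The proof also shows that $t_M\le t_S$ for every stable $S$, so the output is best possible for all men at once. The removal of the $mn^2$ term in Theorem 1 comes only from storing relations as tables. The next section gives a more substantial speed-up.

## 4. A faster implementation

The Lemma lets us examine men with small ties first and charge the work to the tie that is abandoned. Doubling a degree threshold in this way follows the hierarchical decomposition technique used by Chatterjee and Henzinger [2].

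We use two published results. A maximum matching in a bipartite graph with $n$ vertices and $q$ edges can be found deterministically in time $O((n+q)\sqrt n)$ [7]. It can also be found deterministically in time $(n+q)^{1+o(1)}$, through maximum flow [1]. Write either bound as $O((n+q)\varphi)$, with $\varphi=\sqrt n$ or $\varphi=n^{o(1)}$.

> **Theorem 2.** The problem of Theorem 1 can be solved in $O(mn^{3/2})$ time, and also in $mn^{1+o(1)}$ time.

The second bound is within a factor $n^{o(1)}$ of the bound in [11] for the special case of two-sided ties.

*Proof.* For an active man $u$, let $d(u)$ be the size of his current tie. Let $H_D$ be the subgraph of $G_t$ on all women and the active men with $d(u)\le D$. It has at most $nD$ edges and can be built from the flags in $O(nD)$ time.

In each round, start with $M_{1/2}=\emptyset$. For $D=1,2,4,\dots$, compute a maximum matching $M_D$ of $H_D$ that covers every man covered by $M_{D/2}$. To do this, compute any maximum matching $N$ of $H_D$, and augment $M_{D/2}$ along all its augmenting paths in $M_{D/2}\triangle N$. This extra step takes $O(n)$ time. Then proceed as follows.

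- If $M_D$ misses a man $u$ of $H_D$, increase $t(u)$ and end the round.
- Otherwise, if $H_D$ contains all active men, go to step 3 with $M=M_D$.
- Otherwise, double $D$.

Suppose $S$ is stable and $t\le t_S$. In the first case $u\notin T$. Otherwise, applying the Lemma to $M_D$ and keeping only the edges at men of $H_D$ would give a larger matching of $H_D$. So $t\le t_S$ is preserved. The final $M$ is a matching of $G_t$ covering all active men, and the correctness proof of Section 2 applies.

By summing a geometric series, a round that ends at threshold $D$ costs $O(nD\varphi)$. If it advances $u$, then $d(u)>D/2$, because all men of $H_{D/2}$ remain covered. The round therefore costs $O(n\,d(u)\,\varphi)$. Each tie is abandoned at most once, and the tie sizes sum to $m$. The last round has $D\le 2m$. All rounds together cost $O(nm\varphi)$.

Finally, moving a man from tie $i$ to tie $i+1$ changes (A) and (B) only at the women in those two ties. Updating the flags costs $O(n)$ per such woman, hence $O(nm)$ overall. Initialisation costs $O(\sum_x\deg(x)^2)=O(nm)$. ∎

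## Appendix. Super-stability

A matching is **super-stable** if every edge outside it has an endpoint who strictly prefers his or her partner. Cseh and Juhos [3] decide existence in $O(n^2m)$ time when men have strict partial orders $\succ_u$ and women have asymmetric relations. The algorithm below is essentially theirs. One count replaces their two alternating-path arguments.

> **Proposition.** In this setting, one can find a super-stable matching or decide that none exists in $O(nm)$ time.

*Proof.* For a set $R$ of rejected edges, define

$$
P=\{uw\in E:\ uw'\in R\text{ whenever }w'\succ_u w\},
$$

$$
A=\{uw\in P:\ u\succ_w v\text{ for all other }vw\in P\}.
$$

Start with $R=\emptyset$, and add edges of $P\setminus(A\cup R)$ to $R$ one at a time while any exist. The set $P$ only grows, so rejected edges stay in $P\setminus A$. At the end, $A=P\setminus R$ and the following holds.

$(*)$ *If $uw\notin R$, then $u$ has an edge in $A$ that equals $uw$ or is strictly better for him.*

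Indeed, among his unrejected edges that equal or beat $uw$, take a maximal one. By transitivity it lies in $P$, and hence in $A$.

Suppose $A$ is a matching that covers every woman met by $P$. An edge of $P\setminus A$ then loses at its woman, and by $(*)$ an edge outside $P$ loses at its man. So $A$ is super-stable.

Conversely, let $S$ be super-stable. Suppose that $R\cap S=\emptyset$, as it is at the start. For $vw\in P\setminus S$, the man $v$ does not strictly prefer $S(v)$ to $w$, since otherwise $vS(v)\in R$. Hence $S(w)\succ_w v$. It follows that $S\cap P\subseteq A$, so $R\cap S=\emptyset$ persists. It also follows that $S$ covers every woman met by $P$.

By asymmetry, each woman has at most one edge in $A$. With $(*)$, at the end we obtain

$$
|S|\le\#\{\text{men met by }A\}\le|A|=\#\{\text{women met by }A\}\le\#\{\text{women met by }P\}\le|S|.
$$

Equality holds throughout, so $A$ is a matching that covers every woman met by $P$. Testing this condition therefore decides the problem.

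For the running time, keep for each edge the number of unrejected edges that its man strictly prefers. Rejecting an edge updates $O(n)$ counters. An edge entering $P$ is compared with $O(n)$ edges at its woman. Each of these events happens at most once per edge, and initialisation takes $O(nm)$ time. ∎
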